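\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}^1}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\tw}{\Omega^{tw}}
\newcommand{\bal}{\Omega^{bal}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\DeclareMathOperator{\Prob}{Prob}

\title[Measures on strata of dilation surfaces]{Existence and nonexistence of invariant measures on strata of dilation surfaces}
\author{Claude}
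\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Apisa and Salter constructed an $\mathrm{SL}(2,\bR)$-invariant Lebesgue class measure on a cover of each stratum of twisted holomorphic $1$-forms with an integral zero. We show that neither the cover nor the integral zero is needed once the scaling is shared among all the cone points. With their scaling the cover can be reduced, but in general it cannot be removed. A stratum without poles in genus at least two has an invariant volume form if and only if it has one cone point, and some strata in genus two, three and four have no $\sigma$-finite invariant Lebesgue class measure at all. Nor does the space of triangulable dilation tori with three or more cone points and small nontrivial local holonomy. This answers a question of Ghazouani in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed oriented surface $\Sigma$ of genus $g$ and a set $C$ of $n\geq 1$ labeled \emph{cone points}, with $2g-2+n>0$. A \emph{dilation surface} is an atlas on $\Sigma\setminus C$ whose transition maps have the form $z\mapsto tz+b$ with $t>0$, and whose flat connection has regular singularities along $C$. Each $c\in C$ has a signed cone angle $2\pi a_c$, with $a_c\in\bZ$, and a local holonomy $e^{r_c}$. These satisfy $\sum a_c=2g-2+n$ and $\sum r_c=0$. The point $c$ is a \emph{zero} if $a_c>0$ and a \emph{pole} otherwise. It is \emph{integral} if $r_c=0$, and it is a \emph{marked point} if $(a_c,r_c)=(1,0)$.

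The \emph{signature} $\kappa$ records $(a,r)$, together with the set $T$ of integral poles that are residueless. When $r=0$ we write $\kappa$ as the list of the orders $a_c-1$. Let $\cD(\kappa)$ be the corresponding (restricted) stratum. Choosing a unit of length at a fixed integral zero $p$ gives an $\bR_{>0}$-bundle $\tw(\kappa)$ over $\cD(\kappa)$. This is the stratum $\Omega^{tw}\cM_{g,n}(\kappa)$ of twisted holomorphic $1$-forms. The group $G:=\mathrm{SL}(2,\bR)$ acts on both spaces. A superscript $\circ$ indicates that we have removed the translation surfaces and the \emph{homothety surfaces}, i.e.\ those whose holonomy fixes a point of the plane.

A \emph{Lebesgue class measure} is a $\sigma$-finite measure with the same null sets as Lebesgue measure. We call it a \emph{volume form} if its density is continuous and positive. Ghazouani \cite{Gh} found an invariant Lebesgue class measure on the space of triangulable dilation tori with two cone points, and asked whether such a measure exists in general \cite[Question 1]{Gh}; see also \cite{BG}. Apisa and Salter \cite[Theorem 1.1]{AS} constructed an invariant volume form on a cover of $\tw(\kappa)^\circ$, usually of infinite degree. One would like to have the measure on the stratum itself.

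\medskip\noindent\textbf{Main results (Paraphrase).} \emph{Every stratum has an invariant volume form, with no cover, if its surfaces are scaled at all cone points together. If they are scaled at one point, or not at all, there may be no invariant Lebesgue class measure.}\medskip

Give the cone points the \emph{weights}
\[
w_c:=a_c\quad(c\notin T),\qquad w_c:=a_c-1\quad(c\in T).
\]
When all cone points are integral, a \emph{balanced scaling} is a choice of a unit of length at every cone point, where two choices are identified if they differ by factors $t_c$ with $\prod t_c^{w_c}=1$. The general definition, in Section \ref{SS:bal}, also involves only neighborhoods of the cone points. Balanced scalings form an $\bR_{>0}$-bundle $\bal(\kappa)^\circ$ over $\cD(\kappa)^\circ$, which equals $\tw(\kappa)^\circ$ when $n=1$.

\begin{thm}\label{T:bal}
For every signature $\kappa$, the space $\bal(\kappa)^\circ$ carries a canonical smooth $G$-invariant volume form.
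\end{thm}

\begin{cor}\label{C:cover}
Let $p$ be an integral zero. Choose arcs $\gamma_c$ from $p$ to the cone points and set $\beta:=\sum w_c[\gamma_c]\in H_1(\Sigma,C;\bZ)$. If all cone points are integral, then the cover of $\tw(\kappa)^\circ$ defined by the stabilizer of $\beta$ has an invariant volume form. In general this holds after a further regular cover whose deck group embeds in $\sum\bZ r_c\subset\bR$.
\end{cor}

When all cone points are integral zeros, the cover in \cite{AS} fixes $n-1$ relative homology classes, while ours fixes one. The class $\beta$ does involve the residueless poles, on which \cite{AS} places no condition, so we do not recover their statement when such poles are present.

The next two results show that some cover is needed.

\begin{thm}\label{T:form}
Let $g\geq2$ and let $\kappa$ have an integral zero and no poles. Then $\tw(\kappa)^\circ$ has a $G$-invariant volume form if and only if $n=1$.
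\end{thm}

The \emph{triangulable locus} is the open invariant set of surfaces that have a triangulation by saddle connections. For a component of a stratum of translation surfaces, let $1=\lambda_1\geq\dots\geq\lambda_g\geq0$ be the Lyapunov exponents of the Kontsevich--Zorich cocycle with respect to Masur--Veech measure.

\begin{thm}\label{T:marked}
Let $g\geq2$, let $\kappa=(a,r)$ have no poles, and let $\kappa^+$ be obtained from $\kappa$ by adding a marked point. Let $\cM$ be the triangulable locus of $\cD(\kappa^+)^\circ$, or of $\tw(\kappa^+)^\circ$ with the scaling taken at an integral zero of $\kappa$.
\begin{enumerate}
\item $\cM$ has no $G$-invariant volume form.
\item Suppose that $\lambda_1+\dots+\lambda_g<2$ on some component of the stratum of translation surfaces with cone angles $2\pi a_c$. Then there is $\epsilon=\epsilon(a)>0$ so that, whenever $|r|<\epsilon$, $\cM$ has no $G$-invariant Lebesgue class measure.
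\end{enumerate}
\end{thm}

The hypothesis of (2) does not depend on marked points. It holds for every stratum in genus two and three, and for $(6)$ and $(4,2)$ in genus four, by the following known values of the sum \cite{EKZ,CM}.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c|c|c}
(2)&(1,1)&(4)^{\rm odd}&(3,1)&(2,2)^{\rm odd}&(2,1,1)&(1^4)&(6)^{\rm odd}&(4,2)^{\rm odd}\\ \hline
\frac43&\frac32&\frac85&\frac74&\frac53&\frac{11}6&\frac{53}{28}&\frac{13}7&\frac{29}{15}
\end{array}
\]
For example, $\Omega^{tw}\cM_{2,2}(2,0)$, scaled at the double zero, has no invariant Lebesgue class measure. Neither does any finite cover of it, since such a measure could be pushed forward. In genus one we do not need a marked point.

\begin{thm}\label{T:tori}
For each $n\geq3$ there is $\epsilon>0$ with the following property. If $g=1$, all $a_c=1$, and $0<|r|<\epsilon$, then the triangulable locus of $\cD(a,r)$ has no $G$-invariant Lebesgue class measure.
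\end{thm}

So Ghazouani's theorem for two cone points fails already for three. It does have an analogue in genus two.

\begin{thm}\label{T:two}
If $\kappa$ is $(2)$ or $(1,1)$, then $\cD(\kappa)^\circ$ and $\tw(\kappa)^\circ$ have $G$-invariant Lebesgue class measures.
\end{thm}

We do not classify the strata that have an invariant measure with merely measurable density. This remains open for $\cD(4)$, for instance, and we have no counterexample in genus five or more.

Here is the strategy. The fibers of the period bundle are twisted cohomology groups, and Theorem \ref{T:bal} follows from a Gauss--Bonnet formula for their determinant lines. Explicit surfaces built from cylinders obstruct volume forms. They say nothing about measurable densities, and for those we magnify a neighborhood of the translation locus. In the limit we see a linear, measure-preserving action. We then take weak limits of large imaginary powers of a hypothetical invariant density. Whether or not the weak limit vanishes, we extract an equivariant family of probability measures on a projective space. The limiting action is too recurrent to admit such a family.

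\subsection{Context}
The link between framings and determinants of twisted cohomology is the central observation of \cite{AS}, where it is derived from the cohomology of the mapping class group. Our derivation is a two-dimensional form of Turaev's principle that a nonsingular vector field normalizes Reidemeister torsion \cite{Tu}; see \cite{NS} for torsion volume forms on character varieties. The surface used for Theorem \ref{T:marked}(1) comes from a twisted form of Thurston's construction; compare Wang \cite{Wa}.

The nonexistence proofs use the defect measures of G\'erard \cite{Ge} and Tartar \cite{Ta}. The idea that dynamics on covectors controls high frequencies also underlies work of DeWitt--Dolgopyat \cite{DD} and B\'enard--Zhang \cite{BZ} on random diffeomorphisms. The upper bound in Proposition \ref{P:nodir} is an instance of the fact that amenable actions are tempered.

\setcounter{tocdepth}{1}
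\tableofcontents

\section{Dilation surfaces}

\subsection{Basics}
A chart $z$ on a dilation surface $X$ determines a \emph{unit} of length. Units are the positive flat local sections $\ell$ of a flat real line bundle $L$ on $\Sigma\setminus C$, and $\omega=(\omega_1,\omega_2):=\ell\,dz$ is a globally defined closed $1$-form with values in $L\otimes\bR^2$. For $A\in G$, the surface $AX$ has the same punctured surface, the same bundle $L$, and the form $A\omega$. The bundle $L$ extends over the integral cone points.

A \emph{gauge} is a positive section $s$ of $L$, smooth unless we say otherwise. The closed $1$-form $\eta_s:=d\log(s/\ell)$ does not depend on $\ell$. Its class $u_X\in H^1(\Sigma\setminus C;\bR)$ does not depend on $s$, and is the logarithm of the holonomy character. We fix signs so that $u_X$ takes the value $r_c$ on a positive loop around $c$.

\subsection{Periods}
Let $P$ be the set of integral zeros and let $B:=C\setminus(P\cup T)$. Set
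\[
V:=H^1(\Sigma\setminus B,P;L).
\]
The form $\omega$ has a class $[\omega]\in V\otimes\bR^2$. For $X\in\cD(\kappa)^\circ$ this class is nonzero, and an Euler characteristic count gives $\dim V=\sum w_c=:d$. In particular $d>0$.

The classes $u$ with local holonomies $r$ form an affine space over $H^1(\Sigma;\bR)$. Locally on this space, choose a smooth family of flat bundles $L_u$, with cohomology groups $V_u$. Consider pairs consisting of a marked surface $X$ and a positive flat isomorphism $L\to L_{u_X}$.

\begin{thm}[Veech \cite{Ve}, Apisa; see {\cite[Theorem 5.3]{AS}}]\label{T:period}
Over $\cD(\kappa)^\circ$, the map sending such a pair to $(u_X,[\omega])$ is a $G$-equivariant local diffeomorphism into the bundle with fibers $V_u\otimes\bR^2$.
\end{thm}

The cited statement assumes $P\neq\emptyset$. If $P=\emptyset$, mark a point $p$. Moving $p$ changes $[\omega]$ exactly in the directions of the kernel of the surjection $H^1(\Sigma\setminus B,p;L)\otimes\bR^2\to V\otimes\bR^2$, so the statement descends.

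\subsection{Balanced scalings}\label{SS:bal}
Directions will be measured in full turns, so they lie in $\bR/\bZ$. A \emph{truncation} $S\subset\Sigma$ is the complement of open discs $D_c\ni c$ with disjoint closures and smooth boundaries. Let $\partial D$ be the union of these boundaries, oriented as boundaries of the discs, and let $\theta$ be the direction of its tangent vector. The signed measure
\[
\sk_S:=d\theta|_{\partial D}-\sum_{c\in T}\delta_c
\]
has mass $w_c$ on $\overline{D_c}$. In this subsection and in Section \ref{S:det}, gauges are required to extend continuously over $T$.

A \emph{balanced scaling} relative to $S$ is a class $[s]$ of gauges, where $s\sim e^\psi s$ if $\int\psi\,d\sk_S=0$. These classes form an $\bR_{>0}$-torsor $\cL_S$, with
\[
[e^\psi s]=\exp\Big(\int\psi\,d\sk_S\Big)[s].
\]

Now let the truncation and $A\in G$ depend on a parameter. Parametrize $\partial D$ by a map $z$, measure $\theta$ in $AX$, and write a dot for the derivative in the parameter. For a fixed gauge $s$, say that $e^f[s]$ is \emph{parallel} if
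\begin{equation}\label{E:parallel}
\dot f=-\int_{\partial D}\big(\eta_s(\dot z)\,d\theta-\dot\theta\,\eta_s\big).
\end{equation}
Integration by parts shows that this notion does not depend on $s$. Parallel transport is given by integrating the closed $2$-form $\eta_s\wedge d\theta$, so homotopic paths give the same transport. Proposition \ref{P:GB} will show that transport does not depend on the path at all. We therefore obtain a torsor $\cL(X)$, and an action of $G$ on the space $\bal(\kappa)^\circ$ of pairs $(X,\nu)$ with $\nu\in\cL(X)$.

If all cone points are integral, we may take $s$ flat near the closed discs. Then \eqref{E:parallel} reads $\dot f=0$, and $\cL(X)=\bigotimes L_c^{w_c}$, as in the introduction. In general we can specify elements of $\cL(X)$ as follows.

\begin{lem}\label{L:bracket}
For each $c$ choose a point $z_c\in\partial D_c$, a unit $\ell_c$ at $z_c$, and a lift $\theta_c\in\bR$ of $\theta(z_c)$. Continue $\ell_c$ once around $\partial D_c$, and over $D_c$ if $c\in T$. Then
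\[
\pair{\ell,\theta}:=\exp\sum_c\Big(r_c\theta_c-\int_{\overline{D_c}}\log(s/\ell_c)\,d\sk_S\Big)\cdot[s]
\]
does not depend on $s$, and is homogeneous of degree $w_c$ in $\ell_c$. It is parallel when $S$, $A$, $z_c$ and $\theta_c$ vary smoothly and the $\ell_c$ are continued flatly.
\end{lem}

\begin{proof}
The first two claims follow from the definition of $[s]$. The function $\psi:=\log(s/\ell_c)$ increases by $r_c$ around $\partial D_c$. So the derivative of $\int_{\partial D_c}\psi\,d\theta$ is $\int_{\partial D_c}(\dot\psi\,d\theta-\dot\theta\,d\psi)+r_c\dot\theta_c$, which gives \eqref{E:parallel}.
\end{proof}

\section{The determinant line: Theorems \ref{T:bal} and \ref{T:two}}\label{S:det}

\subsection{A Gauss--Bonnet formula}
Write $|\det V|$ for the $\bR_{>0}$-torsor of nonzero elements of $\bigwedge^dV$ up to sign. It is the same for $X$ and for $AX$.

\begin{prop}\label{P:GB}
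For $X\in\cD(\kappa)^\circ$ there is a natural isomorphism of torsors $\cL_S\to|\det V|$. It sends parallel families to constant ones.
\end{prop}

\begin{proof}
Decompose $S$ into embedded smooth polygons, for instance by a smooth triangulation. To each cell $\sigma$ assign a signed measure $\sk_\sigma$ on its closure. For a vertex it is the point mass. For an edge it has mass $\frac12$ at each end. For a face it is the turning measure $d\theta$ of the boundary, including the exterior angles at the corners. Each $\sk_\sigma$ has total mass one; for faces this is Hopf's Umlaufsatz. In the sum over faces the interior edges cancel, and the exterior angles at a vertex $v$, interior or not, add up to $\frac12\deg v-1$. Hence
\begin{equation}\label{E:GB}
\sum_\sigma(-1)^{\dim\sigma+1}\sk_\sigma=d\theta|_{\partial D}.
\end{equation}

Given a gauge $s$, let $\ell_\sigma$ be the unit on $\sigma$ with $\int\log(s/\ell_\sigma)\,d\sk_\sigma=0$. These units are a basis of the cellular cochain complex of $S$ with coefficients in $L$. Since $L$ is nontrivial, this complex has cohomology only in degree one, and its torsion is an element $\prod\ell_\sigma^{(-1)^{\dim\sigma+1}}$ of $|\det H^1(S;L)|$. Filling in $D_c$ for $c\in P\cup T$ adds a $2$-cell, which tensors this torsor with $L_c^{-1}$. Passing to cohomology relative to $c\in P$ tensors it with $L_c$. Thus
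\[
\nu(s):=\prod_\sigma\ell_\sigma^{(-1)^{\dim\sigma+1}}\prod_{c\in T}s(c)^{-1}
\]
is an element of $|\det V|$. By \eqref{E:GB}, $\nu(e^\psi s)=\exp(\int\psi\,d\sk_S)\,\nu(s)$. So $\nu$ is an isomorphism of torsors.

Next, subdivide the decomposition, or move it and $S$ by a compactly supported isotopy of $\Sigma\setminus C$. The ratio of the new and old values of $\nu$ on parallel elements does not depend on $s$. If all the cells affected lie in a disc in $\Sigma\setminus C$, choose $s$ flat on that disc. Then $\ell_\sigma=s$ for those cells, and $\dot f=0$ in \eqref{E:parallel}. The ratio is therefore $1$, by the invariance of torsion under subdivision \cite{Mi}.

The general case reduces to this one. A subdivision can be carried out one cell at a time. An isotopy is homotopic to a concatenation of isotopies supported in small discs, and we may first make the cells small. Any two smooth triangulations have isotopic subdivisions. So $\nu$ does not depend on the decomposition, and it is compatible with changing $S$.

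Finally, fix $S$ and let $A$ vary. Only the units of the faces change. For a face $F$, integration by parts gives $(\log\ell_F)^{\textstyle\cdot}=-\int_{\partial F}\dot\theta\,\eta_s$. Since $A$ is linear, $\dot\theta$ is the same for a vector and its negative. So the interior edges cancel, and
\[
(\log\nu(s))^{\textstyle\cdot}=-\int_{\partial D}\dot\theta\,\eta_s.
\]
Comparing with \eqref{E:parallel} shows that $e^f\nu(s)$ is constant.
\end{proof}

\subsection{Proofs}

\begin{proof}[Proof of Theorem \ref{T:bal}]
Choose a smooth local family of bases of the spaces $V_u$. Given $(X,\nu)\in\bal(\kappa)^\circ$, regard $\nu$ as an element of $|\det V|$. Since $d>0$, exactly one positive isomorphism $L\to L_{u_X}$ carries $\nu$ to the wedge of the chosen basis. By Theorem \ref{T:period}, we obtain local coordinates $(u,x,y)\in\bR^{2g}\times\bR^d\times\bR^d$ on $\bal(\kappa)^\circ$, where $x$ and $y$ are the coordinates of $[\omega_1]$ and $[\omega_2]$.

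A change of marking or of the other choices acts on $u$ by an affine map with linear part in $\mathrm{Sp}(2g,\bZ)$. It acts on $x$ and $y$ by a matrix that depends only on $u$ and has determinant $\pm1$. So $|du\,dx\,dy|$ is globally defined. By Proposition \ref{P:GB}, $G$ fixes $u$ and acts on each pair $(x_i,y_i)$ by the standard representation. It therefore preserves this volume form.
\end{proof}

\begin{lem}\label{L:dict}
Let $\Omega$ be $\cD(\kappa)^\circ$, or $\tw(\kappa)^\circ$, or a cover of one of these to which the action lifts. Invariant Lebesgue class measures on $\Omega$ correspond to measurable equivariant maps $\Omega\to\bal(\kappa)^\circ$ over $\cD(\kappa)^\circ$. Invariant volume forms correspond to continuous ones.
\end{lem}

\begin{proof}
Contract the volume form at $(X,\nu)$ with the generator of the $\bR_{>0}$-action. The result is a positive density on $T_X\cD(\kappa)$, homogeneous of degree $-2$ in $\nu$. This identifies $\bal(\kappa)^\circ$ equivariantly with the bundle of positive densities of $\cD(\kappa)^\circ$. By the same contraction, the density bundle of $\Omega$ is the pullback of that of $\cD(\kappa)^\circ$.
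\end{proof}

\begin{proof}[Proof of Corollary \ref{C:cover}]
Let $\gamma_c$ enter $D_c$ at $z_c$, and let $\ell_c$ be the continuation along $\gamma_c$ of the unit chosen at $p$. By Lemma \ref{L:bracket}, $\pair{\ell,\theta}$ is a locally defined smooth equivariant map $\tw(\kappa)^\circ\to\bal(\kappa)^\circ$.

Changing the lifts $\theta_c$ changes its logarithm by an element of $\sum\bZ r_c$. Adding loops $\alpha_c$ to the arcs changes it by $-u_X(\sum w_c\alpha_c)$. If $\beta$ is unchanged, then $\sum w_c\alpha_c$ vanishes in $H_1(\Sigma;\bZ)$, so this number also lies in $\sum\bZ r_c$. On the cover defined by $\beta$, the monodromy of the map is thus a homomorphism to $\sum\bZ r_c$. A full rotation adds $1$ to every $\theta_c$, so it has monodromy $\sum r_c=0$. Hence $G$ acts on the cover defined by the kernel, and Lemma \ref{L:dict} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:two}]
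The proof of Proposition \ref{P:GB} did not use that the points of $T$ are poles. Treating every cone point as a point of $T$ gives an equivariant isomorphism $|\det H^1(\Sigma;L)|\cong\bigotimes L_c^{a_c-1}$. In genus two, $H^1(\Sigma;L)$ has dimension two. So $|[\omega_1]\wedge[\omega_2]|$ is an invariant section of this torsor wherever it is nonzero, which is almost everywhere by Theorem \ref{T:period}.

For $\kappa=(2)$ it is a section of $L_p^2$, and $\cL=L_p^3$. For $\kappa=(1,1)$, with zeros $p$ and $q$, it is a section of $L_p\otimes L_q$, and $\cL=L_p^2\otimes L_q^2$. In either case a power of it is an invariant section of $\cL$. Now apply Lemma \ref{L:dict}.
\end{proof}

The obstruction described in \cite[Remark 6.5]{AS} does not apply here. The Johnson kernel preserves the line of coboundaries, and in genus two the space of cocycles modulo this line is a plane.

\section{Volume forms: Theorems \ref{T:form} and \ref{T:marked}(1)}

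\begin{proof}[Proof of Theorem \ref{T:form}]
The case $n=1$ is Theorem \ref{T:bal}, and is also in \cite{AS}. Suppose $n\geq2$. We will find a horocycle that is bounded in $\tw(\kappa)^\circ$ and unbounded in $\bal(\kappa)^\circ$.

\para{A cylinder diagram} Choose a translation surface with cone angles $2\pi a_c$ whose absolute periods have rational imaginary parts, and whose periods between distinct cone points have irrational imaginary parts. After multiplying by an integer, the vertical coordinate is a map $y\colon\Sigma\to\bR/\bZ$, which we normalize so that $y(p)=0$. The surface is then a union of horizontal cylinders, and each horizontal saddle connection joins a cone point to itself. We may assume that all the heights $h_i$ exceed $1$.

The cylinders are the edges of a connected directed graph with vertex set $C$. Their circumferences are a positive flow on this graph with zero divergence. Since $\sum r_c=0$, we can add a suitable flow to a large multiple of this one to obtain numbers $b_i>0$ with
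\begin{equation}\label{E:flow}
\sum_{i\text{ just below }c}b_i-\sum_{i\text{ just above }c}b_i=r_c\qquad(c\in C).
\end{equation}

\para{A compact family} Give the $i$th cylinder the circumference $b_i$ and the dilation structure with chart $e^{x+2\pi iy}$. Its boundary circles are radial lines, and the logarithmic holonomy of its core is $b_i$. Divide the boundary circles into segments following the original pattern. Paired segments have the same direction, so we may glue them by dilations. By \eqref{E:flow} the result is a surface $X\in\cD(\kappa)$.

As $g\geq2$, some boundary circle has at least two segments. We can therefore arrange that two paired segments have different $x$-lengths. The holonomies of the cylinders on the two sides of this segment are nontrivial dilations with different fixed points, so $X\in\cD(\kappa)^\circ$.

Now let a real lift $y_c$ of each $y(c)$ vary by at most $\frac12$, adjusting the heights accordingly, and let the twists vary freely. Keep all $x$-lengths fixed. This gives a continuous family $(X_\zeta)_{\zeta\in\Xi}$ in $\cD(\kappa)^\circ$, where $\Xi$ is a cube times a torus.

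At each $c$, fix a segment leaving $c$ in the direction $y_c$, and let $\ell_c(\zeta)$ be the unit in which this segment has length one. Let $\partial D_c$ cross it orthogonally at $z_c$, and set $\theta_c:=y_c+\frac14$. Lemma \ref{L:bracket} gives a continuous family of balanced scalings $\nu_\zeta:=\pair{\ell,\theta}$.

\para{The horocycle} Let $A_t:=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$. This map moves each direction by less than half a turn. It multiplies lengths on each ray by a constant, so it preserves $x$-lengths. Hence $A_tX=X_{\zeta(t)}$ for a path $\zeta(t)$ in $\Xi$. If $v_c$ is the unit vector in the direction $y(c)$, then $\ell_c(\zeta(t))=|A_tv_c|\,\ell_c(\zeta(0))$. So $A_t$ carries the scaling $\ell_p(\zeta(0))$ to $\ell_p(\zeta(t))$, while
\[
\nu_{\zeta(t)}=\prod_c|A_tv_c|^{a_c}\cdot A_t\nu_{\zeta(0)}.
\]
The product tends to infinity, since $v_c$ is not horizontal for $c\neq p$.

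An invariant volume form would give a continuous equivariant map $\Phi\colon\tw(\kappa)^\circ\to\bal(\kappa)^\circ$, by Lemma \ref{L:dict}. Then $\Phi(X_\zeta,\ell_p(\zeta))/\nu_\zeta$ would be a positive continuous function on the compact space $\Xi$ that tends to zero along $\zeta(t)$. This is impossible.
\end{proof}

Both parts of Theorem \ref{T:marked} start from the following observation. In it, $X$ ranges over the triangulable locus of $\cD(\kappa)^\circ$ or of $\tw(\kappa)^\circ$, according to the choice of $\cM$.

\begin{lem}\label{L:gauge}
An invariant Lebesgue class measure on $\cM$ determines a measurable family of measurable gauges $s_X$ such that, for each $A\in G$ and almost every $X$, the ratio $s_{AX}/s_X$ is constant. For a volume form the gauges are continuous, and this holds for every $X$.
\end{lem}

\begin{proof}
Forgetting the marked point is an equivariant fibration with fibers $X\setminus C$. Disintegrate the measure over a smooth measure on the base, and write the measure on the fiber as $|\omega_1\wedge\omega_2|/s_X^2$. By invariance, $(s_{AX}/s_X)^2$ is the Jacobian of $A$ on the base at $X$.
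\end{proof}

\begin{proof}[Proof of Theorem \ref{T:marked}(1)]
Every stratum of translation surfaces contains a square-tiled surface with one horizontal cylinder \cite{Zo}. Its Veech group is a lattice, so it has a second one-cylinder direction, which we shear to be vertical. The two cylinders cut the surface into rectangles. Their cores have nonzero algebraic intersection number, so they are independent in $H_1(\Sigma)$. As $g\geq2$, there is a class $u\neq0$ with local holonomies $r$ that vanishes on both cores.

The bundle $L_u$ has positive flat sections $\ell_h$ and $\ell_v$ on the open horizontal and vertical cylinders. Setting $\omega:=(\ell_v\,dx,\ell_h\,dy)$ on each rectangle defines a dilation surface $X$ with holonomy $u$. In each of the two directions, $X$ consists of one Euclidean cylinder. So $X$ is triangulable and is not a homothety surface. The full twists in the two cylinders are affine automorphisms with unipotent derivative. Each fixes the boundary of its cylinder pointwise, and so preserves any scaling.

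Suppose $\cM$ has an invariant volume form. By Lemma \ref{L:gauge}, each twist multiplies a continuous gauge $s_X$ by a constant. The constant is $1$, as we see on the fixed boundary. The horizontal twist rotates a dense set of horizontal circles irrationally, so $s_X/\ell_h$ is constant on every horizontal circle. By continuity, $s_X$ is flat along all horizontal lines. In the same way it is flat along all vertical lines. So $s_X$ is flat, contradicting $u\neq0$.
\end{proof}

\section{Dilation surfaces near the translation locus}\label{S:near}

\subsection{The normal bundle}
Fix $g\geq1$ and positive cone angles $2\pi a_c$. Let $\cY$ be the space of triangulable dilation surfaces with these angles, with arbitrary local holonomy, and with no nontrivial automorphisms. A triangle is determined up to dilation by the directions of its sides. So the directions of the edges of a triangulation are local coordinates, and $\cY$ is a manifold of dimension $6g-6+3n$ on which $G$ acts smoothly. Edge vectors are periods, so on each stratum these coordinates give the Lebesgue class of Theorem \ref{T:period}. Local holonomy is an invariant map
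\[
r\colon\cY\to R:=\Big\{r\in\bR^C:\sum r_c=0\Big\}.
\]

Let $\cH\subset\cY$ be a component of the stratum of area-one translation surfaces, less the closed invariant null set of surfaces with automorphisms. Let $\mu$ be its Masur--Veech probability measure. There are no homothety surfaces near $\cH$, since the absolute periods of a homothety surface are collinear.

For $X\in\cH$, let $N_X\subset H^1(\Sigma\setminus C;\bR)$ be the annihilator of $[\omega_1],[\omega_2]\in H^1(\Sigma,C;\bR)$, and let $E_X:=N_X\cap H^1(\Sigma;\bR)$. The group $G$ acts on the bundles $N$ and $E$ by the Kontsevich--Zorich cocycle.

\begin{lem}\label{L:normal}
The derivative of $X\mapsto u_X$ identifies the normal bundle of $\cH$ in $\cY$ equivariantly with $N$.
\end{lem}

\begin{proof}
Take a path in $\cY$ starting at $X\in\cH$. Draw the triangles of a triangulation in the plane, smoothly in time and isometrically at time zero. The two copies of an edge $e$ have vectors $z_e^+=e^{t_e}z_e^-$, and $(t_e)$ is a cocycle on the dual graph representing $u$, up to sign. The sides of each triangle sum to zero, so $\sum_e(z_e^+-z_e^-)=0$. Differentiating at time zero gives $\sum\dot t_ez_e=0$, which says that $\dot u\in N_X$.

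If $\dot u=0$, we can rescale the triangles so that every $\dot t_e=0$. Then $(\dot z_e)$ is an untwisted relative cocycle, so the path is tangent to $\cH$. The normal space therefore injects into $N_X$. Both have dimension $2g-3+n$. Equivariance holds because $u_{AX}=u_X$.
\end{proof}

The map $N_X\to R$ is onto with kernel $E_X$, so $r$ is a submersion along $\cH$. We can therefore choose a tubular neighborhood $\iota$ of $\cH$, defined near the zero section of $E\times R$, such that $\iota(X,u,r)$ has local holonomy $r$ and the normal derivative of $\iota$ is the identity on $E$.

Suppose that $\epsilon_k\to0$ and $r_k/\epsilon_k\to0$, and set $\iota_k(X,u):=\iota(X,\epsilon_ku,r_k)$. On any relatively compact open subset of $E$, and for large $k$, this is an open embedding into $\cD(a,r_k)$. By Lemma \ref{L:normal} and Taylor's theorem, for each $A\in G$,
\begin{equation}\label{E:limit}
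A_k:=\iota_k^{-1}A\iota_k\to A\qquad\text{and}\qquad\epsilon_k^{-1}u_{\iota_k(X,u)}\to u
\end{equation}
in $C^1$ on compact sets.

For surfaces scaled at $p$, we work over $\{r_p=0\}$ and trivialize the bundle of scalings smoothly, using area along $\cH$. Then \eqref{E:limit} holds on $E\times\bR_{>0}$, with $G$ acting trivially on the second factor in the limit. We write $Z$ for $E$ in the unscaled case and for $E\times\bR_{>0}$ in the scaled case. It has an invariant measure $m$, built from $\mu$, the symplectic volume on the fibers of $E$, and Haar measure on $\bR_{>0}$.

\subsection{Equivariant measures on directions}
Call a measurable map $\sigma\colon Z\to\Prob(\RP)$ \emph{equivariant} if, for each $A\in G$, we have $\sigma(Ay)=A_*\sigma(y)$ for almost every $y$.

\begin{prop}\label{P:nodir}
If $\lambda_1+\dots+\lambda_g<2$, then there is no equivariant map $Z\to\Prob(\RP)$.
\end{prop}

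\begin{proof}
Let $W\subset Z$ be the set where $u$ has Hodge norm at most one and, in the scaled case, the area lies in $[1,2]$. It is rotation invariant and has finite measure. Let $A_t:=\mathrm{diag}(e^t,e^{-t})$.

Let $s_i$ be the singular values of $A_t\colon E_X\to E_{A_tX}$. The vectors of norm at most one whose images have norm at most one include an ellipsoid with semiaxes $\min(1,s_i^{-1})$. The exponents of $E$ are $\pm\lambda_2,\dots,\pm\lambda_g$. So Oseledets' theorem gives
\begin{equation}\label{E:lower}
m(W\cap A_t^{-1}W)\geq e^{-(\lambda_2+\dots+\lambda_g+o(1))t}.
\end{equation}

An equivariant map defines an invariant measure $\hat m$ on $Z\times\RP$ that projects to $m$. By rotation invariance, $\hat m(W\times I)=m(W)|I|$, where $|I|$ is normalized length. Let $I$ be the set of lines whose slope is at least $e^t$ in absolute value. Then $A_t$ maps the complement of $I$ onto the set $I'$ of lines whose slope is less than $e^{-t}$ in absolute value. Hence
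\[
m(W\cap A_t^{-1}W)\leq\hat m(W\times I)+\hat m(W\times I')=O(e^{-t}).
\]
This contradicts \eqref{E:lower}, since $\lambda_2+\dots+\lambda_g<1$.
\end{proof}

\begin{lem}\label{L:HS}
Let $X$ be a translation surface, $U$ a nontrivial flat unitary line bundle on $X\setminus C$, and $K\neq0$ a Hilbert--Schmidt operator on $L^2(X;U)$. These data determine an element of $\Prob(\RP)$, measurably and $G$-equivariantly.
\end{lem}

\begin{proof}
For $v\in\bR^2$, let $\tau_v$ be parallel transport along the straight segments with vector $v$. It is a unitary operator on $L^2(X;U)$. Almost every such segment misses $C$, so $\tau_v$ is strongly continuous in $v$. Hence $\rho(v):=\|\tau_vK-K\|_{HS}$ is continuous. Applying $A\in G$ to the data replaces $\rho$ by $\rho\circ A^{-1}$. The sets
\[
B_j:=\{v:\rho(tv)\leq1/j\text{ for all }|t|\leq1\}
\]
are closed, symmetric, star-shaped neighborhoods of $0$, and they decrease with $j$. If one of them is bounded, take the first such, and push its normalized Lebesgue measure to $\RP$.

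Otherwise each $B_j$ contains a line through $0$. By compactness of $\RP$, there is then a line on which $\rho$ vanishes. If there were two such lines, a nonzero section in the range of $K$ would be invariant in two directions, and hence flat. That is impossible, as $U$ is nontrivial. So the line is unique, and we take the point mass at it.
\end{proof}

\section{Proof of Theorem \ref{T:marked}(2)}

Choose $\cH$ with $\lambda_1+\dots+\lambda_g<2$. Suppose that invariant measures exist for a sequence of local holonomies $r_k\to0$; we allow $r_k=0$. Set $\epsilon_k:=|r_k|^{1/2}+1/k$. We will construct an equivariant map $Z\to\Prob(\RP)$, contradicting Proposition \ref{P:nodir}.

For $y\in Z$, let $X_y$ be the underlying translation surface, let $u_y\in E_{X_y}$ be the cohomology class, and let $X_{k,y}:=\iota_k(y)$. Lemma \ref{L:gauge} gives a measurable gauge $s$ on almost every $X_{k,y}$. On the universal cover of $X_{k,y}\setminus C$, choose a unit $\ell$ and set
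\[
F:=(s/\ell)^{i/\epsilon_k}.
\]
This function has modulus one. Up to a constant factor of modulus one, it does not depend on $\ell$ and is unchanged by $G$.

\subsection{The weak limit}
For a homotopy class $\gamma$ of paths from $z'$ to $z$ in $X_{k,y}\setminus C$, set
\[
K_k(y,\gamma):=F(z)\overline{F(z')},
\]
where $F$ is continued along $\gamma$. This function is well defined and $G$-invariant. Adding a loop $\alpha$ to $\gamma$ multiplies it by $\exp(iu_{X_{k,y}}(\alpha)/\epsilon_k)$.

Let $\Pi$ be the manifold of pairs $(y,\gamma)$ in which $\gamma$ is a homotopy class of paths in $X_y\setminus C$. Fix an Ehresmann connection on the family of punctured surfaces over $\cY$, and transport along the rays of the tubular neighborhood. In this way $K_k$ becomes a function on any given compact subset of $\Pi$, for large $k$. It is invariant under lifts of the maps $A_k$, and these lifts converge to $A$ in $C^1$ on compact sets.

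Pass to a subsequence along which $K_k$ has a weak-$*$ limit $K\in L^\infty(\Pi)$. Weak-$*$ limits commute with composition by diffeomorphisms that converge in $C^1$, as one sees by changing variables in the test function. So $K$ is $G$-invariant. By \eqref{E:limit}, adding a loop $\alpha$ multiplies $K$ by $e^{iu_y(\alpha)}$.

Thus $K(y,\cdot)$ is the kernel of a Hilbert--Schmidt operator $K_y$ on $L^2(X_y;U_y)$, where $U_y$ is the flat unitary line bundle defined by $e^{iu_y}$. Since $g\geq2$, this bundle is nontrivial for almost every $y$. Lemma \ref{L:HS} now gives an equivariant map on the set where $K_y\neq0$. It remains to treat the invariant set
\[
Z_0:=\{y\in Z:K_y=0\}.
\]

\subsection{The directions of oscillation}
Let $Q$ be a convex polygon in $X_{k,y}$ with no cone points in its interior. Develop $Q$ into the plane, and define $\pi_k(Q)\in\Prob(\RP)$ to be the image of the probability measure
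\[
|Q|^{-1}\,\big|\widehat{1_QF}(\xi)\big|^2\,d\xi
\]
under $\xi\mapsto\ker\xi$. This does not depend on the chart or on the constant factor in $F$. Moreover $\pi_k(AQ)=A_*\pi_k(Q)$.

Let $\cT$ be a triangulation by saddle connections that persists over the closure of a small relatively compact open set $O\subset Z$. For large $k$ it persists on $X_{k,y}$ for all $y\in O$. Write $\Delta_y\subset X_y$ and $\Delta_{k,y}\subset X_{k,y}$ for corresponding triangles, and set
\[
\sigma_k^{\cT}(y):=\sum_{\Delta\in\cT}|\Delta_y|\,\pi_k(\Delta_{k,y})\in\Prob(\RP).
\]

\begin{lem}\label{L:indep}
If $\cT'$ is another such triangulation and $f\in C^\infty(\RP)$, then $\int f\,d\sigma_k^{\cT}-\int f\,d\sigma_k^{\cT'}$ tends to zero weak-$*$ in $L^\infty(O\cap Z_0)$.
\end{lem}

\begin{proof}
Let $M$ be the Fourier multiplier with symbol $f(\ker\xi)$. It is bounded on $L^2(\bR^2)$. Its symbol is homogeneous and smooth away from the origin, so its convolution kernel $\varphi$ is smooth away from the origin.

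Develop $\Delta_y$ isometrically, and develop $\Delta_{k,y}$ by charts that converge smoothly to the chart used for $\Delta_y$. The edges of $\cT'$ cut $\Delta_{k,y}$ into a bounded number of convex polygons $Q^i_{k,y}$. These converge to the corresponding polygons $Q^i_y$, uniformly in $y$. By Plancherel's theorem,
\[
|\Delta_{k,y}|\int f\,d\pi_k(\Delta_{k,y})=\sum_{i,j}\big\langle M(1_{Q^i_{k,y}}F),\,1_{Q^j_{k,y}}F\big\rangle.
\]

Consider a term with $i\neq j$. Replace $Q^i_{k,y}$ by the set $Q^{i,\delta}_y$ of points of $Q^i_y$ at distance at least $\delta$ from its boundary, and do the same for $j$. Since $|F|=1$, this changes the term by $O(\sqrt\delta)$, uniformly in $y$ and in large $k$. The new term is
\[
\int_{Q^{j,\delta}_y}\int_{Q^{i,\delta}_y}\varphi(z-z')\,\overline{K_k(y,[z',z])}\,dz'\,dz.
\]
On this domain $\varphi$ is bounded, and neither $\varphi$ nor the domain depends on $k$. Since $K=0$ over $Z_0$, the term tends to zero weak-$*$ on $O\cap Z_0$. Letting $\delta\to0$, we see that the terms with $i\neq j$ may be discarded.

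So, up to an error that tends to zero weak-$*$, $\int f\,d\sigma^{\cT}_k$ equals $\sum_Q|Q_y|\int f\,d\pi_k(Q_{k,y})$, where $Q$ runs over the polygons of the common refinement of $\cT$ and $\cT'$. This expression is symmetric in $\cT$ and $\cT'$.
\end{proof}

Cover $Z$ by countably many sets $O$, each with a triangulation. Pass to a subsequence along which all the $\sigma_k^{\cT}$ converge weak-$*$. By Lemma \ref{L:indep}, the limits fit together to give a measurable map $\sigma\colon Z_0\to\Prob(\RP)$, and any other triangulation gives the same limit. For $A\in G$ we have $X_{k,A_ky}=AX_{k,y}$, so
\[
\sigma_k^{A\cT}(A_ky)=A_*\sigma_k^{\cT}(y)+o(1),
\]
where the error comes only from the weights $|\Delta_y|$. Passing to the limit with \eqref{E:limit} shows that $\sigma$ is equivariant. We now have an equivariant map on all of $Z$, which is the desired contradiction. \qed

\section{Proof of Theorem \ref{T:tori}}

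We use Section \ref{S:near} with $g=1$ and all $a_c=1$. Here $E$ has rank zero. So $\iota$ identifies a neighborhood of $\cH$ in $\cY$ with a neighborhood of $\cH\times\{0\}$ in $\cH\times R$, and $A\in G$ acts by $(X,r)\mapsto(A_rX,r)$. Write $A_r^*\mu=e^{J(A,X,r)}\mu$. Then $J(A,X,0)=0$, and
\[
j_r(A,X):=\frac{d}{d\epsilon}\Big|_{\epsilon=0}J(A,X,\epsilon r)
\]
is linear in $r$. Let $R_0$ be the set of $r\in R$ such that, for every $t\in\bR$, there is a measurable function $F\colon\cH\to S^1$ with
\begin{equation}\label{E:cob}
F(AX)\,e^{itj_r(A,X)}=F(X)\quad\text{almost everywhere, for each }A\in G.
\end{equation}

The set $R_0$ is a linear subspace. We could compute $J$ with any smooth family of volume forms on the strata that equals $\mu$ at $r=0$, since this only changes $j_r$ by a smooth coboundary. So $R_0$ does not depend on $\iota$, and is therefore invariant under relabeling the cone points. The theorem follows from the next two lemmas.

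\begin{lem}
If $n\geq3$, then $R_0=0$.
\end{lem}

\begin{proof}
The symmetric group acts irreducibly on $R$. So if $R_0\neq0$, then $R_0$ contains $r=(1,-1,0,\dots,0)$. In the strata with local holonomy $\epsilon r$, the last cone point $q$ is a marked point. Write their elements as pairs $(X',q)$, where $X'$ has $n-1$ cone points. Let $\cH'$ be the corresponding space of translation tori.

Choose a smooth family of gauges $s_{X'}$ that are flat, of area one, when $\epsilon=0$. Compute $J$ using the product of a volume form on the base with the area forms $|\omega_1\wedge\omega_2|/s_{X'}^2$ on the fibers. Then $J$ is $-2\log(s_{AX'}/s_{X'})(q)$ plus a term that does not depend on $q$.

Locally write $s=e^{\epsilon\psi+O(\epsilon^2)}\ell$ with $\ell$ flat. For $X'\in\cH'$ this defines a multivalued function $\psi_{X'}$, up to an additive constant, whose period around the first cone point is $1$. Up to a term that does not depend on $q$,
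\[
j_r(A,(X',q))=-2(\psi_{AX'}-\psi_{X'})(q).
\]
Let $F$ solve \eqref{E:cob} with $t=\frac12$. Then $F(X',\cdot)e^{-i\psi_{X'}}$ is a unit section of a nontrivial flat unitary line bundle on $X'$, and it is equivariant up to constant factors. Apply Lemma \ref{L:HS} to the orthogonal projection onto this section. The result is an equivariant map $\cH'\to\Prob(\RP)$, which contradicts Proposition \ref{P:nodir} with $g=1$.
\end{proof}

\begin{lem}
Suppose that $r_k\to0$, that $r_k\neq0$, and that the triangulable locus of each $\cD(a,r_k)$ has an invariant Lebesgue class measure. Then $R_0\neq0$.
\end{lem}

\begin{proof}
Assume that $r_k/|r_k|\to r$. We show that $r\in R_0$. On open sets exhausting $\cH$, write the invariant measures as $h_k\mu$. Fix $t$ and set $F_k:=h_k^{it/|r_k|}$. Then
\begin{equation}\label{E:Fk}
F_k(A_{r_k}X)\,e^{itJ(A,X,r_k)/|r_k|}=F_k(X).
\end{equation}
Pass to a subsequence with a weak-$*$ limit $F$. This limit satisfies \eqref{E:cob}, so $|F|$ is constant, by ergodicity of $\mu$. If $F\neq0$, then $F/|F|$ is the required function.

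Suppose instead that $F=0$. By \cite[Theorem 1]{Ge}, a bounded sequence in $L^2_{loc}$ that tends weakly to zero has a subsequence with a \emph{defect measure}. This is a positive Radon measure $\hat\mu$ on the cosphere bundle of $\cH$ such that
\[
\pair{\Psi F_k,F_k}\to\int\sigma_0(\Psi)\,d\hat\mu
\]
for every classical pseudodifferential operator $\Psi$ of order zero with compactly supported kernel, where $\sigma_0(\Psi)$ is the principal symbol. Since $|F_k|=1$, taking $\Psi$ to be a multiplication operator shows that $\hat\mu$ projects to $\mu$.

We claim that $\hat\mu$ is $G$-invariant. Let $U_kf:=e^{J(A,\cdot,r_k)/2}f\circ A_{r_k}$ and $Uf:=f\circ A$. By \eqref{E:Fk}, $U_kF_k-e^{-itj_r}F_k\to0$ uniformly on compact sets. Conjugating by the smooth function $e^{itj_r}$ does not change a principal symbol. So
\[
\pair{U_k^*\Psi U_kF_k,F_k}\to\int\sigma_0(\Psi)\,d\hat\mu.
\]
On the other hand, $\|U_k^*\Psi U_k-U^*\Psi U\|=O(|r_k|)$. Indeed, the derivative of the conjugated operator along the segment from $0$ to $r_k$ is conjugate to the commutator of $\Psi$ with a first order differential operator whose coefficients are $O(|r_k|)$ in $C^\infty_{loc}$. Such a commutator has order zero and norm $O(|r_k|)$. The principal symbol of $U^*\Psi U$ is the transport of $\sigma_0(\Psi)$ by $A$, so the claim follows.

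Finally, $\cH$ is an open subset of the quotient of $G\ltimes(\bR^2)^{n-1}$ by a lattice. Right-invariant forms trivialize its cotangent bundle, with $G$ acting on the fiber by the dual of $\mathfrak{sl}_2\oplus(\bR^2)^{n-1}$. So $\hat\mu$ projects to an invariant probability measure on the projective space of this representation. We conclude with Furstenberg's argument. By Poincar\'e recurrence, a probability measure invariant under a unipotent one-parameter group is supported on the lines of vectors that the group fixes. Two such groups generate $G$, and this representation has no nonzero $G$-fixed vector. This contradiction shows that $F\neq0$.
\end{proof}

\end{document}
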